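\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathbb H^1}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\Orb}{\mathcal O}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Orbital stability of individual standing waves for\\
coupled nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
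\maketitle

\begin{abstract}
The set of ground states of two weakly coupled nonlinear Schr\"odinger equations with mass subcritical nonlinearity is known to be orbitally stable. We prove that each single ground state is orbitally stable, in every dimension and for all frequencies and all positive couplings. Outside the Manakov case there are only finitely many ground states modulo symmetries, although uniqueness can fail. On the line, for cubic and higher subcritical powers, each pair of masses carries exactly one positive solution up to translations, and every positive solution is orbitally stable, whether or not it is a ground state.
\end{abstract}

\section{Introduction}

This paper deals with the initial value problem
\begin{equation}\label{schr}
\begin{cases}
i\partial_t\phi_1+\Delta\phi_1+\left(|\phi_1|^{2p-2}+\beta|\phi_1|^{p-2}|\phi_2|^p\right)\phi_1=0,\\
i\partial_t\phi_2+\Delta\phi_2+\left(|\phi_2|^{2p-2}+\beta|\phi_2|^{p-2}|\phi_1|^p\right)\phi_2=0,\\
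\Phi(0)=\Phi^0,
\end{cases}
\end{equation}
for $\Phi=(\phi_1,\phi_2):\R\times\R^n\to\C^2$, with $p>1$ and $\beta>0$. For $n=1$ and $p=2$ it describes the two polarizations of a pulse in a birefringent fibre. The pair $(e^{i\om_1t}u_1,e^{i\om_2t}u_2)$ is a standing wave when $U=(u_1,u_2)$ solves
\begin{equation}\label{ell}
\begin{cases}
-\Delta u_1+\om_1u_1=\left(|u_1|^{2p-2}+\beta|u_1|^{p-2}|u_2|^p\right)u_1,\\
-\Delta u_2+\om_2u_2=\left(|u_2|^{2p-2}+\beta|u_2|^{p-2}|u_1|^p\right)u_2.
\end{cases}
\end{equation}
Nontrivial solutions of least action are called ground states.

For a single equation with $p<1+2/n$, the stability of the ground state rests on two facts. The set of minimizers of the energy at fixed mass is stable \cite{CL}, and this set is one orbit of the group of translations and phase shifts \cite{K}.

Maia, Montefusco and Pellacci \cite{MMP} extended the first fact to \eqref{schr}: for $p<1+2/n$ the set $\G$ of all ground states is stable. The second fact was not available, so their theorem allows a solution to drift from one ground state to a quite different one. They asked whether ground states are unique, or at least isolated. They also left open the stability of the positive bound states with $\om_1\ne\om_2$, and of the minimizers with two different prescribed masses.

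Stability of the \emph{set} of minimizers with two arbitrary masses was later proved on the line in \cite{NW2,Bh} and in every dimension by Gou and Jeanjean \cite{GJ}. Less is known about single orbits. Waves with equal frequencies and proportional components are treated in \cite{Oh,NW1,Co}. For $n=1$, a ground state is shown in \cite{MPS} to be isolated and stable under the hypothesis that it is nondegenerate. Uniqueness of positive solutions of the cubic system is known for small coupling \cite{Ik,WY} and for equal frequencies, where the last case was settled recently \cite{WY,CLWY}. The stability of all single-hump waves on the line was conjectured by Yang \cite{Y}. It is accepted in the applied literature \cite{PK,PY}, where it is reduced to a condition on the Jacobian of the masses with respect to the frequencies. We know of no proof covering all parameters.

Here we prove that every ground state is stable by itself, in the whole range of \cite{MMP} and without any nondegeneracy hypothesis. We show that ground states are isolated, with one explicit exception, and that they need not be unique. When $2\le p<1+2/n$, that is for $n=1$ and $2\le p<3$, we show that the set of minimizers in \cite{NW2,Bh,GJ} is a single orbit and that every positive solution is such a minimizer. This proves Yang's conjecture for positive solutions.

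We do not prove that the linearization of \eqref{ell} is invertible. We prove that it has no radial kernel once the two masses are fixed. For ground states this is done by counting sign changes and using orthogonality relations, a scheme used for scalar equations in \cite{CGNT,FL}. It is then combined with an analytic Lyapunov--Schmidt reduction \cite{BT}. For general positive solutions we use a cone of monotone quotients, together with the generator of dilations. Chen and Wang \cite{CW} use these two ingredients for a quadratic system, adapting an idea that they attribute to Fan, Li and Zhang. The passage from nondegeneracy to uniqueness by continuation is as in \cite{Lo,CW}.

Section \ref{setting} contains the statements. Section \ref{mini} studies the relevant minimization problems and their linearizations. The main results are proved in Section \ref{proofs}, and a last section lists what remains open.

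\section{Setting of the problem and main results}\label{setting}

Unless otherwise stated, $\beta,\om_1,\om_2>0$, $p>1$ and $(n-2)p<n$. On $\Hs=H^1(\R^n,\C)^2$ we use the norm
\[
\|U\|^2=\|\nabla U\|_2^2+\|U\|_{2,\om}^2,\qquad
\|U\|_{2,\om}^2=\om_1\|u_1\|_2^2+\om_2\|u_2\|_2^2 .
\]
Put $f(s_1,s_2)=\frac1{2p}(|s_1|^{2p}+|s_2|^{2p}+2\beta|s_1s_2|^p)$ and $F(U)=\int f(U)$. The partial derivatives of $f$ on $\R^2$ are denoted by $f_i$ and $f_{ij}$. The energy and the action are
\[
\E(U)=\tfrac12\|\nabla U\|_2^2-F(U),\qquad \I(U)=\tfrac12\|U\|^2-F(U).
\]
The stability results require
\begin{equation}\label{sub}
1<p<1+\frac2n .
\end{equation}
We write $z^\om$ for the positive radial $H^1$ solution of $-\Delta z+\om z=z^{2p-1}$. It is unique, and the linearized equation at $z^\om$ has no nontrivial radial $H^1$ solution \cite{K,CGNT}. In dimension one, radial means even.

\begin{definition}
$\G$ is the set of minimizers of $\I$ on $\N=\{W\ne0:\langle\I'(W),W\rangle=0\}$. Its elements are the \emph{ground states}. A \emph{positive solution} is a solution of \eqref{ell} in $\Hs$ with $u_1,u_2>0$. We denote by $\B$ the set of positive solutions that minimize $\I$ on
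\[
\N_2=\{W:\ w_i\ne0,\ \langle\partial_i\I(W),w_i\rangle=0,\ i=1,2\}.
\]
\end{definition}

For $p<2$ the nonlinearity is not locally Lipschitz, and uniqueness for \eqref{schr} is not known (see \cite{GJ}). By a \emph{solution} of \eqref{schr} we therefore mean any weak solution $\Phi:[0,\infty)\to\Hs$ that is continuous into $L^2\times L^2$ and satisfies
\begin{equation}\label{cons}
\|\phi_i(t)\|_2=\|\phi_i^0\|_2\quad(i=1,2),\qquad \E(\Phi(t))\le\E(\Phi^0).
\end{equation}
For $n=1$ and $2\le p<3$ this is the usual global solution \cite{Caz}.

\begin{definition}
The orbit of $U$ is
\[
\Orb(U)=\{(e^{i\theta_1}u_1(\cdot-y),e^{i\theta_2}u_2(\cdot-y)):\ \theta_1,\theta_2\in\R,\ y\in\R^n\}.
\]
We say that $U$ is \emph{orbitally stable} if for every $\eps>0$ there is $\varrho>0$ such that all solutions of \eqref{schr} satisfy
\[
\dist(\Phi^0,\Orb(U))<\varrho\quad\Longrightarrow\quad
\sup_{t\ge0}\dist(\Phi(t),\Orb(U))<\eps ,
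\]
the distance being that of $\Hs$.
\end{definition}

The first result replaces the set $\G$ in the main theorem of \cite{MMP} by each of its orbits.

\begin{theorem}\label{main}
Assume \eqref{sub}. For all $\beta,\om_1,\om_2>0$, every ground state is orbitally stable.
\end{theorem}

It rests on the next theorem, which does not require \eqref{sub}.

\begin{theorem}\label{finite}
The set $\G$ is a finite union of orbits, unless $p=2$, $\beta=1$ and $\om_1=\om_2=\om$. In that case it is the union of the orbits of $(z^\om\cos\theta,z^\om\sin\theta)$, $0\le\theta\le\pi/2$.
\end{theorem}

Finiteness cannot be improved to uniqueness, even when no symmetry exchanges the components.

\begin{theorem}\label{nonunique}
Let $n\ge3$ and $\frac n{n-1}<p<1+\frac2n$. If $\om_1/\om_2$ is large enough, there is $\beta>0$ for which $\G$ contains at least two orbits.
\end{theorem}

For $p\ge2$ the restriction to ground states can be removed.

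\begin{theorem}\label{line}
Let $n=1$, $2\le p<3$ and $\beta>0$. Given $\delta_1,\delta_2>0$, there are exactly one pair $\om_1,\om_2>0$ and, up to translations, exactly one positive solution $U$ of \eqref{ell} such that $\|u_i\|_2^2=\delta_i$ for $i=1,2$. The minimizers of $\E$ on
\[
\mathcal M_\delta=\{W\in\Hs:\ \|w_1\|_2^2=\delta_1,\ \|w_2\|_2^2=\delta_2\}
\]
are precisely the elements of $\Orb(U)$, and $U$ is orbitally stable. In particular, every positive solution of \eqref{ell} is orbitally stable.
\end{theorem}

Theorems \ref{main} and \ref{line} together answer the question of \cite{MMP} on bound states with different frequencies.

\begin{corollary}\label{bound}
Assume \eqref{sub}. For all $\beta,\om_1,\om_2>0$, every element of $\B$ is orbitally stable.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{line} is unchanged if the terms $|\phi_i|^{2p-2}\phi_i$ are multiplied by arbitrary constants $\mu_i>0$. The proof of Theorem \ref{finite} does use that these constants are equal.
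\end{remark}

\section{Minimization Problems}\label{mini}

For a positive solution we write \eqref{ell} as
\[
-\Delta u_i+\om_iu_i=V_iu_i,\qquad V_i=u_i^{2p-2}+\beta u_i^{p-2}u_j^p\quad(j\ne i),
\]
and we define the linearized operator by $(L\xi)_i=-\Delta\xi_i+\om_i\xi_i-\sum_jf_{ij}(U)\xi_j$. Here
\[
f_{ii}=(2p-1)u_i^{2p-2}+(p-1)\beta u_i^{p-2}u_j^p,\qquad f_{12}=p\beta(u_1u_2)^{p-1}.
\]
Homogeneity and differentiation of $U(\lambda x)$ at $\lambda=1$ give
\begin{equation}\label{LU}
(LU)_i=-(2p-2)V_iu_i,\qquad (L(x\cdot\nabla U))_i=2(V_i-\om_i)u_i .
\end{equation}
We set $G_i=(-\Delta+\om_i)^{-1}$ and $T(W)=(G_1f_1(W),G_2f_2(W))$. The real solutions of \eqref{ell} are the fixed points of $T$.

\subsection{Ground states}

The first two lemmas collect facts that are essentially known (see \cite{MMP,Co,Ma}). We include short proofs. Let $S=\sup_{W\ne0}F(W)/\|W\|^{2p}$.

\begin{lemma}\label{var}
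{\rm(a)} A maximizing sequence for $S$ with $\|W_k\|=1$ has, after translations, a convergent subsequence. The ground states are the maximizers that lie on $\N$. The numbers $\kappa_0=\|\nabla U\|_2^2$, $\gamma_0=\|U\|_{2,\om}^2$ and $F_0=F(U)$ do not depend on $U\in\G$.

{\rm(b)} Assume \eqref{sub}. If $\|W_k\|_{2,\om}^2\to\gamma_0$ and $\limsup\E(W_k)\le\kappa_0/2-F_0$, then $\dist(W_k,\G)\to0$.
\end{lemma}

\begin{proof}
(a) By Lions' vanishing lemma we may translate so that a subsequence converges, weakly and a.e., to some $W\ne0$. With $t=\|W\|^2\in(0,1]$, the Brezis--Lieb lemma gives $S\le St^p+S(1-t)^p$. So $t=1$ and the convergence is strong.

Each ray meets $\N$ once. On $\N$ we have $\|W\|^2=2pF(W)$ and $\I(W)=(p-1)F(W)$, so the quotient is a decreasing function of $\I$ there. This identifies $\G$ and fixes $\|U\|$ and $F(U)$. Maximizers on $\N$ solve \eqref{ell}, and maximality under dilations gives Pohozaev's identity $\kappa_0=n(p-1)F_0$.

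(b) The sequence is bounded, by the Gagliardo--Nirenberg inequality, so we may normalize it to have $\|W_k\|_{2,\om}^2=\gamma_0$. Put $\kappa_k=\|\nabla W_k\|_2^2$. Apply the definition of $S$ to $\lambda^{n/2}W_k(\lambda x)$ with $\lambda^2=\kappa_0/\kappa_k$. We obtain
\[
\E(W_k)\ge h(\kappa_k),\qquad h(\kappa)=\kappa/2-F_0(\kappa/\kappa_0)^{n(p-1)/2}.
\]
The function $h$ is strictly convex and $h'(\kappa_0)=0$. Hence $\kappa_k\to\kappa_0$ and $F(W_k)\to F_0$, and (a) applies.
\end{proof}

Let $\G_+$ be the set of ground states whose components are nonnegative, radial and nonincreasing. In this subsection we write $U=(u,v)$ and $r=|x|$.

\begin{lemma}\label{sym}
Every ground state lies in the orbit of an element of $\G_+$, and $\G_+$ is compact in $\Hs$. For $(u,v)\in\G_+$, each component is either zero or positive, smooth and strictly decreasing. If $p<2$, both components are positive. If $\om_1>\om_2$, then $u\le v$.
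\end{lemma}

\begin{proof}
Let $U\in\G$. Taking moduli and Schwarz symmetrizations does not decrease the quotient \cite{LL}. So the symmetrized pair $U^*$ is in $\G_+$, and all the inequalities involved are equalities. By the strong maximum principle, a nonzero component of $U^*$ is positive, hence smooth. Its derivative in the direction $-e_1$ is a nonnegative supersolution of $-\Delta+\om_i$ in $\{x_1>0\}$, so it is positive there.

The theorem of Brothers and Ziemer \cite{BZ} says that equality in the P\'olya--Szeg\H o inequality, when the gradient of the rearrangement is nonzero a.e., forces the function to be a translate of its rearrangement. This applies to each nonzero $|u_i|$. If both are nonzero, the two translations coincide, by the equality case of the Hardy--Littlewood inequality \cite[Theorem 3.4]{LL}. The phases are constant because $|\nabla u_i|=|\nabla|u_i||$.

Elements of $\G_+$ are bounded by $Cr^{-n/2}$. So the translations in Lemma \ref{var}(a) stay bounded for a sequence in $\G_+$, and $\G_+$ is compact.

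If $p<2$, a pair $(0,v)$ is not a maximizer: passing to $(tv,v)$ adds a term of order $t^p$ to $F$ and a term of order $t^2$ to $\|\cdot\|^{2p}$. The same holds for $(u,0)$.

Finally, $(\min(u,v),\max(u,v))$ has the same $F$ and the same Dirichlet integral as $(u,v)$. If $\om_1>\om_2$, its norm is strictly smaller unless $u\le v$.
\end{proof}

\emph{In the rest of this subsection we assume $\om_1>\om_2$.} By elliptic regularity, $\G_+$ is bounded in $W^{1,\infty}$. Since $u\le v\le Cr^{-n/2}$ and $V_2\le(1+\beta)v^{2p-2}$, we have $V_2\le\om_2/2$ outside a fixed ball. The maximum principle and gradient estimates then give $C,\nu>0$ such that
\begin{equation}\label{decay}
u+v+|u'|+|v'|+u^{2p-2}+V_2\le Ce^{-\nu r}\qquad\text{for all }(u,v)\in\G_+ .
\end{equation}
If $p\ge2$, the same bound holds for $V_1$. If $p<2$, the term $u^{p-2}v^p$ need not decay, and we make no claim on its monotonicity. The other coupling term is better behaved.

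\begin{lemma}\label{mono}
If $(u,v)\in\G_+$ and $u>0$, then $u^pv^{p-2}$ is nonincreasing.
\end{lemma}

\begin{proof}
Only $p<2$ needs a proof. It suffices to show that $t=u/v\in(0,1]$ is nonincreasing. The function $J=r^{n-1}v^2t'$ vanishes at $0$ and at $\infty$, and
\[
J'=r^{n-1}uv\left[\om_1-\om_2-v^{2p-2}k(t)\right],\qquad k(t)=t^{2p-2}-1+\beta(t^{p-2}-t^p).
\]
For $t=e^{-s}$,
\begin{equation}\label{k}
k(t)=2e^{-(p-1)s}\sinh s\,\left(\beta-\frac{\sinh((p-1)s)}{\sinh s}\right).
\end{equation}
Since $0<p-1<1$, both $e^{-(p-1)s}\sinh s$ and the bracket increase for $s>0$. Hence $k(t_1)\ge k(t_2)$ whenever $t_1\le t_2\le1$ and $k(t_2)>0$.

Suppose that $J>0$ on some maximal interval. This interval contains points $r_1<r_2$ with $J'(r_1)>0>J'(r_2)$. At $r_2$ we have $v^{2p-2}k(t)>\om_1-\om_2>0$. Since $t(r_1)<t(r_2)$ and $v(r_1)>v(r_2)$, the same inequality holds at $r_1$. This contradicts $J'(r_1)>0$.
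\end{proof}

Fix $U=(u,v)\in\G_+$ with $u>0$. Let $X$ be the Banach space of real continuous radial pairs $\xi=(\phi,\psi)$ for which
\[
\|\xi\|_X=\max\{\sup|\phi|/u,\ \sup|\psi|/v\}<\infty .
\]
For $\xi\in X$ we have $|f_{ij}(U)\xi_j|\le Cf_i(U)$. Thus $L$ is well defined on $X$ even for $p<2$. A solution of $L\xi=0$ in $X$ is smooth, lies in $H^2$, and decays exponentially with its gradient.

\begin{proposition}\label{kernel}
If $\xi=(\phi,\psi)\in X$, $L\xi=0$ and $\int u\phi=0$, then $\xi=0$.
\end{proposition}

\begin{proof}
Suppose that $\xi\ne0$. Since $f_{12}>0$, neither component vanishes identically.

\emph{Step 1: integral identities.} Put
\[
A_1=\int u^{2p-1}\phi,\quad A_2=\int v^{2p-1}\psi,\quad
B_1=\beta\int u^{p-1}v^p\phi,\quad B_2=\beta\int u^pv^{p-1}\psi .
\]
Testing the two equations of $L\xi=0$ with $u$ and $v$ respectively, we get
\begin{equation}\label{AB}
(2p-2)A_1+(p-2)B_1+pB_2=0,\qquad (2p-2)A_2+(p-2)B_2+pB_1=0 .
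\end{equation}
Let $\ell(\eta)=\int f_1(U)\eta_1+f_2(U)\eta_2$. The sum of the identities \eqref{AB} gives
\begin{equation}\label{sum}
\ell(\xi)=A_1+A_2+B_1+B_2=0 .
\end{equation}
Now apply Green's formula to $\xi$ and $x\cdot\nabla U$ on large balls. The boundary terms vanish in the limit, and \eqref{LU} and \eqref{sum} yield $\om_1\int u\phi+\om_2\int v\psi=0$. Hence $\int v\psi=0$, and both $\phi$ and $\psi$ change sign.

\emph{Step 2: the second variation.} Let $Q$ be the bilinear form of $L$ on $Y=X\cap\Hs$. For $\eta\in Y$, the function $s\mapsto F(U+s\eta)$ is smooth near $0$. Expanding $F(U+s\eta)\le S\|U+s\eta\|^{2p}$ to second order shows that $Q(\eta,\eta)\ge0$ on $\ker\ell$. Moreover $Q(U,\eta)=-(2p-2)\ell(\eta)$ by \eqref{LU}, and $\ell(U)>0$. If $\ell(\eta)=0$ and $Q(\eta,\eta)\le0$, then $Q(\eta,\cdot)$ vanishes on $\ker\ell$ and at $U$, hence on $Y$. Therefore
\begin{equation}\label{null}
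\eta\in Y,\quad\ell(\eta)=0,\quad Q(\eta,\eta)\le0\qquad\Longrightarrow\qquad L\eta=0 .
\end{equation}

\emph{Step 3: the positive part does not split.} Write $\xi^\pm=(\phi^\pm,\psi^\pm)$, so that $\xi=\xi^+-\xi^-$. We claim that we cannot have $\xi^+=\zeta+\hat\zeta$ with $\zeta,\hat\zeta\in Y$ nonnegative and nonzero, and $\zeta_i\hat\zeta_j\equiv0$ for all $i,j$.

In that case $Q(\zeta,\hat\zeta)=0$. Since $Q(\xi,\zeta)=0$,
\[
Q(\zeta,\zeta)=Q(\xi^-,\zeta)=-\int f_{12}\,(\psi^-\zeta_1+\phi^-\zeta_2)\le0,
\]
and likewise $Q(\hat\zeta,\hat\zeta)\le0$. By \eqref{null}, the nonzero pair $\eta=\ell(\hat\zeta)\zeta-\ell(\zeta)\hat\zeta$ solves $L\eta=0$. On an interval where $\phi<0$ we have $\eta_1=0$, and then $\eta_2=0$ there by the first equation. Uniqueness for ordinary differential equations gives $\eta\equiv0$, a contradiction. The same claim holds for $\xi^-$.

\emph{Step 4: the signs of $\phi$ and $\psi$.} Let $\Sigma_+$ be the set of $r>0$ where $\phi$ and $\psi$ are both positive, and $\Sigma_-$ the set where both are negative.

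Every maximal interval $I$ on which $\phi>0$ meets $\Sigma_+$. Otherwise $\zeta=(\phi1_I,0)$ and $\hat\zeta=\xi^+-\zeta$ would contradict Step 3. In the same way, every maximal interval of positivity or negativity of $\phi$ or $\psi$ meets the corresponding set $\Sigma_\pm$.

No point $r_0\in\Sigma_-$ lies between two points of $\Sigma_+$, since otherwise $\zeta=\xi^+1_{\{r<r_0\}}$ would contradict Step 3. The same holds with the signs exchanged. So, after replacing $\xi$ by $-\xi$ if necessary, $\Sigma_+$ lies to the left of $\Sigma_-$. It follows that there are $r_1,r_2>0$ with
\[
(r_1-r)\phi(r)\ge0,\qquad (r_2-r)\psi(r)\ge0\qquad\text{for all }r .
\]

\emph{Step 5: conclusion.} If $g$ is bounded and nonincreasing, then
\[
\int gu\phi=\int(g-g(r_1))u\phi\ge0,
\]
with strict inequality if $g$ is strictly decreasing. The same holds for $v\psi$. Hence $A_1,A_2>0$, and $B_2\ge0$ by Lemma \ref{mono}. If $p\ge2$, then $B_1\ge0$ for the same reason. If $p<2$, the first identity in \eqref{AB} gives $B_1>0$. In both cases \eqref{sum} is violated.
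\end{proof}

To exploit this we need to know that $X$ is the right space for \eqref{ell}. We will use the following estimate twice.

\begin{lemma}\label{tail}
Let $R\ge1$, and let $\rho>0$ be a smooth nonincreasing function on $[R,\infty)$. Let $a\in C^2([R,\infty))$ satisfy $a(R)\le M$. Suppose that $J=r^{n-1}\rho a'$ tends to $0$ at infinity, and that $-J'\le Cr^{n-1}\rho e^{-\nu r}$ wherever $a>M$. Then $a\le M+C'e^{-\nu R}$, where $C'$ depends only on $C,\nu,n$.
\end{lemma}

\begin{proof}
At the right end, finite or not, of a component of $\{a>M\}$ we have $J\le0$. So on this component $J(r)\le C\rho(r)\int_r^\infty s^{n-1}e^{-\nu s}ds$, which gives $a'\le C''e^{-\nu r}$. Now integrate from the left end.
\end{proof}

\begin{lemma}\label{space}
{\rm(a)} $T$ is real analytic from $\{W:\|W-U\|_X<1\}$ into $X\cap H^2$, and $\mathrm{Id}-T'(U)$ is a Fredholm operator of index zero on $X$.

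{\rm(b)} If $U_k\in\G_+$ and $U_k\to U$ in $\Hs$, then $\|U_k-U\|_X\to0$.
\end{lemma}

\begin{proof}
(a) For $W=(u(1+a),v(1+b))$, the first component of $T(W)$ is
\[
G_1\left[u^{2p-1}(1+a)^{2p-1}+\beta u^{p-1}v^p(1+a)^{p-1}(1+b)^p\right].
\]
The powers are analytic on the open unit ball of the algebra of bounded continuous functions. Also $G_1$ preserves order, and $G_1[u^{2p-1}+\beta u^{p-1}v^p]=u$. The second component is similar, and analyticity follows.

Next, let $g_k$ be continuous and radial with $|g_k|\le Ce^{-\nu r}u$. We claim that $G_1g_k/u$ has a uniformly convergent subsequence. If $|g|\le Ce^{-\nu r}u$ and $a=G_1g/u$, then
\[
-(r^{n-1}u^2a')'=r^{n-1}u^2(g/u-V_1a).
\]
Lemma \ref{tail}, applied to $\pm a$ with $\rho=u^2$, gives $\sup|a|\le\max_{[0,R]}|a|+C'e^{-\nu R}$. A subsequence of $G_1g_k$ converges locally uniformly, and this estimate with $g=g_k-g_l$ proves the claim. The same claim holds for $G_2$ and $v$.

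By \eqref{decay}, $T'(U)$ is therefore compact if $p\ge2$. If $p<2$, it differs by a compact operator from
\[
N\xi=\left(G_1[(p-1)\beta u^{p-2}v^p\phi+p\beta u^{p-1}v^{p-1}\psi],\ 0\right).
\]
The first component is at most $\big((p-1)\sup|\phi|/u+p\sup|\psi|/v\big)u$ in modulus. Since $p-1<1$, the triangular operator $\mathrm{Id}-N$ is invertible.

(b) The convergence is locally uniform, and $u_k>0$ for large $k$. Let $V_i^k$ be the potentials of $U_k$. For $a=\pm\log(v_k/v)$ and $\rho=vv_k$ we have
\[
-(r^{n-1}\rho a')'=\pm r^{n-1}\rho\,(V_2^k-V_2).
\]
By \eqref{decay} and Lemma \ref{tail}, $\sup|a|\le\max_{[0,R]}|a|+C'e^{-\nu R}$. Letting $k\to\infty$ and then $R\to\infty$, we get $v_k/v\to1$ uniformly.

If $p\ge2$, the same argument applies to $a=\pm\log(u_k/u)$ and $\rho=uu_k$. If $p<2$, take
\[
M=\max_{[0,R]}|a|+\frac p{2-p}\sup|\log(v_k/v)| .
\]
Where $a>M$ we have $\pm(u_k^{p-2}v_k^p-u^{p-2}v^p)\le0$, so $\pm(V_1^k-V_1)\le Ce^{-\nu r}$. Lemma \ref{tail} applies again.
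\end{proof}

\begin{proposition}\label{continue}
Let $U=(u,v)$ be a non-isolated point of $\G_+$, with $u=0$ allowed. Then $\G_+$ has a non-isolated point $(\tilde u,\tilde v)$ with $\|\tilde u\|_2>\|u\|_2$.
\end{proposition}

\begin{proof}
First let $u>0$. By Lemma \ref{space}(b), $U$ is a non-isolated fixed point of $T$ in $X$. So $\mathrm{Id}-T'(U)$ is not invertible. By Lemma \ref{space}(a) and Proposition \ref{kernel}, its kernel is spanned by a single $\xi=(\phi,\psi)$, with $\int u\phi\ne0$.

The Lyapunov--Schmidt reduction gives an analytic curve $U(s)=U+s\xi+O(s^2)$ in $X$ and a real analytic scalar function $g$ with the following property: the fixed points near $U$ are exactly the $U(s)$ with $g(s)=0$. The zeros of $g$ accumulate at $0$, so $g\equiv0$.

Thus $U(s)=T(U(s))$ is an analytic curve in $H^2$, made of critical points of $\I$. Hence $\I(U(s))$ is constant, and every $U(s)$ is a ground state. Being positive and radial, $U(s)$ lies in $\G_+$ by Lemma \ref{sym}, and it is not isolated. The derivative of $\|u(s)\|_2^2$ at $s=0$ is $2\int u\phi\ne0$, so a suitable $U(s)$ has the required property.

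Now let $u=0$. Then $p\ge2$ and $v=z^{\om_2}$. On real radial $H^1$ pairs, $T$ is $C^1$ and $T'(U)$ is compact. The linearized system is decoupled. Its second equation is the linearization at $z^{\om_2}$, so $\psi=0$. Its first equation is $-\Delta\phi+\om_1\phi=0$ if $p>2$, and $-\Delta\phi+\om_1\phi=\beta v^2\phi$ if $p=2$.

Since $U$ is not isolated, we must have $p=2$, and the kernel is spanned by a single pair $(\phi,0)$. Now $T$ is polynomial, and the argument above gives an analytic curve of radial ground states $U+s(\phi,0)+O(s^2)$. Their moduli lie in $\G_+$, and the mass of the first component is strictly increasing for small $s\ge0$. They provide the required point.
\end{proof}

\subsection{Bound states}

In this subsection $n=1$ and $2\le p<3$, and the frequencies are not ordered. We also allow $\beta=0$. In that case the only even positive solution is $(z^{\om_1},z^{\om_2})$. Every positive solution decays exponentially, together with its derivatives.

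\begin{lemma}\label{even}
If $\beta>0$, every positive solution is, after a translation, even and nonincreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
We use moving planes. For $x>\lambda$ let $w(x)=U(2\lambda-x)-U(x)$, and let $\Sigma_\lambda=\{x>\lambda:w^-(x)\ne0\}$. The functions $f_i$ increase in both variables on the positive quadrant, and $|f_{ij}(s)|\le C|s|^{2p-2}$. So $-w_i''+\om_iw_i\ge-C|U|^{2p-2}|w^-|$. Testing with $w_i^-$ and using $H^1\subset L^\infty$, we get
\[
\|w^-\|^2\le C\|w^-\|^2\int_{\Sigma_\lambda}|U|^{2p-2}.
\]
Hence $w\ge0$ whenever the last integral is small, and in particular for large $\lambda$.

Let $\lambda_0$ be the least number such that $w\ge0$ for all $\lambda\ge\lambda_0$. It is finite because $U$ vanishes at $-\infty$. At $\lambda_0$, the strong maximum principle shows that either $w\equiv0$ or $w_1,w_2>0$. In the second case the integral tends to $0$ as $\lambda\uparrow\lambda_0$, by dominated convergence, which contradicts the definition of $\lambda_0$. So $U$ is symmetric about $\lambda_0$ and nonincreasing to its right.
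\end{proof}

Let $U$ be an even positive solution, and put $y_i=-u_i'/u_i$. Then $y_i'=y_i^2+V_i-\om_i$, and therefore $(u_i^2y_i')'=u_i^2V_i'$. Since $p\ge2$, both terms of $V_i$ are nonincreasing on $[0,\infty)$. Integrating from infinity, we find
\begin{equation}\label{y}
y_i'\ge\frac{p-1}p\,u_i^{2p-2},\qquad 0<y_i\le\sqrt{\om_i}\qquad(x>0).
\end{equation}
The upper bound holds because $y_i$ would otherwise blow up at a finite point. In particular $u_i$ and $V_i$ are strictly decreasing.

\begin{lemma}\label{compact}
Fix $\delta_1,\delta_2,\beta_0>0$. Let $\mathcal Z$ be the set of triples $(\beta,\om,U)$ such that $0\le\beta\le\beta_0$ and $U\in\mathcal M_\delta$ is an even positive solution of \eqref{ell}. Then $\mathcal Z$ is compact in $[0,\beta_0]\times(0,\infty)^2\times H^1(\R)^2$.
\end{lemma}

\begin{proof}
Let $m_i=u_i(0)$ and $m=\max(m_1,m_2)$. By \eqref{y}, $m_i^2=2\int_0^\infty y_iu_i^2\le\sqrt{\om_i}\,\delta_i$. Also $\om_i\le V_i(0)\le Cm^{2p-2}$. Thus $m^2\le Cm^{p-1}$. Since $p<3$, both $m$ and the $\om_i$ are bounded above.

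Multiplying the first inequality in \eqref{y} by $2y_i$ and integrating, we get $y_i^2\ge(m_i^{2p-2}-u_i^{2p-2})/p$. Hence
\[
\om_i\ge\frac{m_i^{2p-2}}p,\qquad
\delta_i=2\int_0^{m_i}\frac{u_i\,du_i}{y_i}\le Cm_i^{3-p}.
\]
So $\om_i$ is bounded away from $0$.

Since $u_i^2\le\delta_i/(2|x|)$, we have $V_i\le\om_i/2$ outside a fixed interval. So $U$, $U'$ and $U''$ obey a uniform exponential bound. Every sequence in $\mathcal Z$ thus has a convergent subsequence. The limit is an even nonnegative solution with masses $\delta_i$, hence a positive one.
\end{proof}

\begin{proposition}\label{nondeg}
Let $U$ be an even positive solution. Let $\xi\in H^1(\R,\R^2)$ be even and let $c\in\R^2$. If
\[
L\xi=(c_1u_1,c_2u_2),\qquad \int u_1\xi_1=\int u_2\xi_2=0,
\]
then $\xi=0$ and $c=0$.
\end{proposition}

\begin{proof}
We work on $[0,\infty)$. For $j\ne i$ put
\[
q_{ii}=(2p-2)u_i^{2p-2}+(p-2)\beta u_i^{p-2}u_j^p,\qquad q_{ij}=p\beta u_i^{p-2}u_j^p .
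\]
These functions are nonnegative, nonincreasing and exponentially decaying, and $u_i^2q_{ij}=u_j^2q_{ji}$. For any smooth pair $a$, writing $Ua=(u_1a_1,u_2a_2)$, we have
\begin{equation}\label{gs}
u_i\,(L(Ua))_i=-(u_i^2a_i')'-u_i^2\sum_jq_{ij}a_j .
\end{equation}

\emph{Step 1: an integral equation.} For a bounded continuous function $h$, let $\bar h$ be its mean with respect to $u_i^2dx$, and put
\[
P_ih(x)=\frac1{u_i(x)^2}\int_0^xu_i^2(h-\bar h)=\frac1{u_i(x)^2}\int_x^\infty u_i^2(\bar h-h).
\]
By \eqref{y}, $u_i(x)^{-2}\int_x^\infty u_i^2$ lies between $1/(2\sqrt{\om_i})$ and $1/(2y_i(x))$. Moreover $V_i$ decreases strictly to $0$. Hence, for some $c_0>0$,
\begin{equation}\label{P}
|P_ih|\le C\|h\|_\infty\min(x,1),\qquad P_iV_i\ge c_0\min(x,1).
\end{equation}
For continuous pairs $a$ of at most linear growth, define $(\K a)_i=P_i(\sum_jq_{ij}a_j)$.

Now let $a_i=\xi_i/u_i$. Since $\xi$ is bounded and $p\ge2$, we have $|(-\partial_x^2+\om_i-f_{ii})\xi_i|\le Cu_i$. For large $x$ we have $\om_i-f_{ii}>0$ and
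\[
(-\partial_x^2+\om_i-f_{ii})(xu_i)=(2y_i-xq_{ii})u_i\ge y_i(1)\,u_i .
\]
The maximum principle gives $|a_i|\le C(1+x)$. The function $u_i^2a_i'=u_i\xi_i'-u_i'\xi_i$ vanishes at $0$ and at $\infty$. Integrating \eqref{gs}, we find that $-c_i$ is the mean of $\sum_jq_{ij}a_j$, and that
\begin{equation}\label{a}
-a_i'=(\K a)_i .
\end{equation}

\emph{Step 2: positivity of $\K$.} Let $\mathcal C$ be the cone of continuous pairs $b$ of at most linear growth such that each $b_j$ is nonincreasing and $\int u_j^2b_j=0$. We claim that $\K b\ge0$ for $b\in\mathcal C$.

Fix $i,j$, let $h=q_{ij}b_j$, and let $x_j$ be a zero of $b_j$. By the symmetry of the weights,
\[
\int u_i^2h=\int u_j^2q_{ji}b_j=\int u_j^2\,(q_{ji}-q_{ji}(x_j))\,b_j\ge0 .
\]
So $\bar h\ge0$. On $[0,x_j]$ the function $h$ is nonincreasing, being a product of nonnegative nonincreasing functions. On $[x_j,\infty)$ we have $h\le0\le\bar h$. Thus $h-\bar h$ is first nonnegative and then nonpositive, and $P_ih\ge0$. This proves the claim.

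\emph{Step 3: comparison with dilations.} Let $\sigma_i=\frac12-xy_i$, so that $U\sigma=\frac12U+xU'$. By \eqref{y} and an integration by parts, $\sigma\in\mathcal C$. By \eqref{LU},
\[
(L(U\sigma))_i=\big((3-p)V_i-2\om_i\big)u_i .
\]
Integrating \eqref{gs} as before, we obtain
\[
-\sigma_i'=(\K\sigma)_i+(3-p)P_iV_i .
\]
Since $p<3$, Step 2 and \eqref{P} give $c_1>0$ and $\vartheta<1$ such that
\[
|\sigma_i'|\ge c_1\min(x,1),\qquad 0\le(\K\sigma)_i\le\vartheta|\sigma_i'| .
\]
By \eqref{P} and \eqref{a}, there is a least $t\ge0$ such that $|a_i'|\le t|\sigma_i'|$ for $i=1,2$. Then $t\sigma\pm a\in\mathcal C$, and Step 2 gives
\[
|a_i'|=|(\K a)_i|\le t(\K\sigma)_i\le\vartheta t|\sigma_i'| .
\]
Therefore $t=0$. Each $a_i$ is constant with mean zero, so $\xi=0$, and then $c=0$.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\subsection{Stability of the ground state standing waves}

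\begin{proof}[Proof of Theorem \ref{finite}]
If $\om_1\ne\om_2$, we may assume that $\om_1>\om_2$. The non-isolated points of $\G_+$ form a compact set. By Proposition \ref{continue}, $\|u\|_2$ has no maximum on this set, so the set is empty. Hence the compact set $\G_+$ is finite, and Lemma \ref{sym} concludes.

Let $\om_1=\om_2=\om$. Write $U\in\G_+$ as $R(\cos\theta,\sin\theta)$ with $R=|U|>0$, and put $g(\theta)=f(\cos\theta,\sin\theta)$. Then
\[
\|U\|^2=\int|\nabla R|^2+\om R^2+R^2|\nabla\theta|^2,\qquad F(U)=\int R^{2p}g(\theta).
\]
So $U$ maximizes the quotient exactly when $\theta$ is a constant maximum point of $g$ on $[0,\pi/2]$ and $R$ maximizes the scalar quotient. Then $R$ is a multiple of $z^\om$, and the multiple is fixed by $U\in\N$.

The interior critical points of $g$ are given by $k(\cot\theta)=0$. By \eqref{k}, this reads $\beta\sinh s=\sinh((p-1)s)$ with $s=\log\tan\theta$. For $p\ne2$, the ratio $\sinh((p-1)s)/\sinh s$ is strictly monotone in $|s|$, so there are at most three solutions. For $p=2$ and $\beta\ne1$ there is one. For $p=2$ and $\beta=1$ the function $g$ is constant, and $R=z^\om$.
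\end{proof}

\begin{remark}
If $p<2$ and $\beta<p-1$, then $\pi/4$ is a strict local minimum of $g$. So for $\om_1=\om_2$ the ground states have different components, and exchanging them gives a second orbit. In this range, the description of $\B$ by pairs with equal components, stated in the arXiv version of \cite{MMP}, does not hold. We do not use it.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $U\in\G_+$. By \eqref{cons} and Lemma \ref{var}(b), for every $\eps>0$ there is $\varrho\in(0,\eps)$ such that
\[
\dist(\Phi^0,\Orb(U))<\varrho\quad\Longrightarrow\quad\dist(\Phi(t),\G)<\eps\quad\text{for all }t\ge0 .
\]
Suppose first that $\G_+$ is finite. Rearrangement does not increase $L^2$ distances, so the $L^2$ distance between $\Orb(U)$ and $\Orb(\tilde U)$ is $\|U-\tilde U\|_2>0$ for every other $\tilde U\in\G_+$. For small $\eps$, the $\eps$-neighbourhoods of the orbits are therefore at positive $L^2$ distance from each other. Since $\Phi$ is continuous in $L^2$, it stays in the neighbourhood of $\Orb(U)$.

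In the exceptional case, $U=z^\om(\cos\theta,\sin\theta)$, and $\Phi(t)$ is $\eps$-close to the orbit of $z^\om(\cos\theta_t,\sin\theta_t)$ for some $\theta_t\in[0,\pi/2]$. Conservation of the two masses gives $|\theta_t-\theta|\le C\eps$. Hence $\dist(\Phi(t),\Orb(U))\le C\eps$.
\end{proof}

\subsection{Stability of bound state standing waves}

\begin{proof}[Proof of Theorem \ref{line}]
\emph{Uniqueness.} Fix $\delta$ and $\beta_0$. On real even $H^1$ pairs, consider the $C^1$ map
\[
\Psi(\beta,\om,U)=\left(U-T(U),\ \|u_1\|_2^2-\delta_1,\ \|u_2\|_2^2-\delta_2\right),
\]
where $T$ depends on $\beta$ and $\om$. At a point of $\mathcal Z$, its derivative with respect to $(U,\om)$ is a compact perturbation of the identity. It is injective by Proposition \ref{nondeg}, hence invertible. So near this point the zeros of $\Psi$ form a single curve, parametrized by $\beta$.

The solutions on this curve are positive. Indeed, $u_i$ is an eigenfunction of $-\partial_x^2-V_i$ with eigenvalue $-\om_i$, where $V_i$ is computed with $|u_1|$ and $|u_2|$. At the base point this is the lowest eigenvalue, which is simple and isolated. Along the curve, $\om_i$ and $V_i\in L^\infty$ vary continuously. So $-\om_i$ remains the lowest eigenvalue, and $u_i$ keeps its sign.

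Together with Lemma \ref{compact}, this shows that the number of points of $\mathcal Z$ with a given $\beta$ is finite and locally constant on $[0,\beta_0]$. For $\beta=0$ the number is one, because $\|z^\om\|_2^2=\om^{\frac1{p-1}-\frac12}\|z^1\|_2^2$. So it is one for every $\beta$. By Lemma \ref{even}, the first assertion follows. Let $U$ be the even solution so obtained.

\emph{Minimality.} We use \cite[Theorem 1.1]{GJ}. For the present nonlinearity it states that, under \eqref{sub}, every minimizing sequence for $\E$ on $\mathcal M_\delta$ is relatively compact in $\Hs$ up to translations. In particular a minimizer $W$ exists.

For any minimizer $W$, the pair $(|w_1|,|w_2|)$ is also a minimizer, so it solves \eqref{ell} with real multipliers $\om_i$. Its components are positive, by uniqueness for linear differential equations. If $\om_i\le0$, then $|w_i|$ would be concave and positive on $\R$, which is impossible in $L^2$. So $(|w_1|,|w_2|)$ is a translate of $U$. Finally $|w_i'|=||w_i|'|$, so the phases are constant. Thus the set of minimizers is $\Orb(U)$.

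\emph{Stability.} We argue as in \cite{CL}. Let $\dist(\Phi_k^0,\Orb(U))\to0$ and let $t_k\ge0$. By \eqref{cons}, the sequence $\Phi_k(t_k)$ is bounded. After multiplying its components by factors tending to $1$, it becomes a minimizing sequence in $\mathcal M_\delta$. Hence $\dist(\Phi_k(t_k),\Orb(U))\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bound}]
If $p<2$, Lemma \ref{sym} gives $\G\subset\N_2\subset\N$. So $\B\subset\G$, and Theorem \ref{main} applies. If $p\ge2$, then \eqref{sub} forces $n=1$ and $p<3$, and Theorem \ref{line} applies.
\end{proof}

\subsection{Nonuniqueness of ground states}

\begin{proof}[Proof of Theorem \ref{nonunique}]
By scaling, we take $\om_2=1$ and $\om_1=\Lambda\ge1$. Put
\[
A=\sup_{\|(0,v)\|=1}\|v\|_{2p}^{2p},\qquad B=\sup_{\|(u,v)\|=1}\|uv\|_p^p,\qquad s=\frac{n(p-1)}p .
\]
The hypotheses give $p<2$ and $1<s<n/2$. Testing with $u=v=\chi(\sqrt\Lambda\,x)$, for a fixed bump function $\chi$, we get $B^{1/p}\ge c\Lambda^{-1+s/2}$.

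Let $W=(u,v)$ with $\|W\|=1$. Split $v=v^\flat+v^\sharp$, where $v^\flat$ contains the Fourier frequencies of modulus at most $\Lambda^{1/4}$. Put $\tau(W)=\|(0,v^\flat)\|^2$. Then $\|(u,v^\sharp)\|^2=1-\tau$, and $\tau$ is constant on orbits. Below, $o(1)$ refers to $\Lambda\to\infty$ and is uniform in $W$ and $\beta$.

We have $\|u\|_2\le\Lambda^{-1/2}$ and $\|v^\sharp\|_2\le\Lambda^{-1/4}$. By interpolation, $u$ and $v^\sharp$ are $o(1)$ in $L^{2p}$. The H\"older and Sobolev inequalities give
\[
\|uv^\flat\|_p\le\|u\|_2\|v^\flat\|_{2p/(2-p)}\le C\Lambda^{-1/2}\big\||\nabla|^sv^\flat\big\|_2
\le C\Lambda^{-1/2+(s-1)/4}=o(1)B^{1/p}.
\]
Also $\|v^\flat\|_{2p}^{2p}\le A\tau^p$ and $\|uv^\sharp\|_p\le B^{1/p}(1-\tau)$. Fix $\eta>0$ with $2^{-p}+\eta<1/2$. For large $\Lambda$ and every $\beta$, each normalized maximizer $W$ then satisfies
\[
\max(A,2\beta B)\le2pF(W)\le A(\tau^p+\eta)+2\beta B\big((1-\tau)^p+\eta\big).
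\]
This excludes $\tau=1/2$. It also forces $\tau>1/2$ for small $\beta$ and $\tau<1/2$ for large $\beta$.

Let $D_+$ be the set of $\beta>0$ for which some normalized maximizer has $\tau\ge1/2$, and define $D_-$ likewise with $\tau\le1/2$. These sets are nonempty and cover $(0,\infty)$. They are closed in $(0,\infty)$ by Lemma \ref{var}(a), because maximizers for $\beta_k\to\beta$ form a maximizing sequence for $\beta$. Hence they intersect. At a common point there is a maximizer with $\tau>1/2$ and another with $\tau<1/2$. The corresponding ground states lie in different orbits.
\end{proof}

\section{Conclusions}

Throughout the mass subcritical range, a solution of \eqref{schr} that starts near a ground state stays near the orbit of that same ground state. Outside the Manakov case the ground states form finitely many orbits, and there can be more than one. For $p\ge2$ the positive solutions are parametrized by their two masses and are all stable, whatever their Morse index as critical points of the action.

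Some questions are not settled here. For $p<2$ we do not treat positive solutions that are not ground states. In particular, we do not know whether each single minimizer on $\mathcal M_\delta$ is stable. The proof of Proposition \ref{nondeg} does not carry over, since the weights $q_{ij}$ need no longer be nonnegative and monotone. Our argument also gives no bound on the number of orbits in $\G$ when $\om_1\ne\om_2$.

\end{document}
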